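\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Splittings, projections and stably doubly slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Orson's theorem that, for a stably doubly slice
$n$--knot with $n\geq1$, the double $L$--class of the Blanchfield complex
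and the double Witt classes of the Blanchfield form and of every Seifert
form vanish. The proof uses the Mayer--Vietoris sequence and one explicit
$2\times2$ projection matrix.

We also show that the conclusion cannot be made unstable. In each odd
dimension $n\geq5$ there is a stably doubly slice knot whose Blanchfield
form is not hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the passage from doubly slice knots to the double
$L$--groups and double Witt groups of Orson \cite{O,ODW}. Knots are oriented,
topological and locally flat. A knot $K\co S^n\hookrightarrow S^{n+2}$ is
\emph{doubly slice} if it is the equatorial cross-section of an unknotted
$S^{n+1}\subset S^{n+3}$. It is \emph{stably doubly slice} if there is a
knot $J$ such that $J$ and $K\#J$ are both doubly slice. Throughout,
\[
\Lambda=\Z[z,z^{-1},(1-z)^{-1}],\qquad
P=\{p\in\Z[z,z^{-1}]\mid p(1)=\pm1\}.
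\]

\subsection{The stably doubly slice question}

Sumners \cite{S} and Kearton \cite{K} obstructed double sliceness using the
Seifert form and the Blanchfield form, and Stoltzfus \cite{St} studied the
group of Seifert forms modulo hyperbolic ones. Orson extended these
invariants to the whole chain complex of the knot exterior, in all
dimensions. One of his motivations was the following.

\begin{question}\label{q}
Is every stably doubly slice knot doubly slice?
\end{question}

His main result \cite[Theorem 4.15]{O}, which we reprove in full, is this.

\medskip
\noindent\textbf{Theorem (\ref{thm:main})}\quad
\textsl{Let $n\geq1$ and let $K$ be a stably doubly slice $n$--knot. Then
its Blanchfield complex represents $0$ in $DL^{n+1}(\Lambda,P)$. When
$n=2k+1$, its Blanchfield form represents $0$ in $DW^{(-1)^k}(\Lambda,P)$,
and each of its Seifert forms represents $0$ in
$\widehat{DW}_{(-1)^{k+1}}(\Z)$.}
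\medskip

A form represents $0$ in a double Witt group when it becomes hyperbolic
after a hyperbolic form is added. Corollaries 3.14 and 3.20 of \cite{O}
assert that such a form is itself hyperbolic, and the abstract of \cite{O}
phrases the theorem accordingly. That stronger assertion is false.

\medskip
\noindent\textbf{Proposition (\ref{prop:example} and \ref{cor:example})}\quad
\textsl{For $\eps=\pm1$ there is a stably hyperbolic $\eps$--symmetric
Seifert form of rank $4$ over $\Z$ whose Blanchfield form is not hyperbolic.
Consequently the answer to Question \ref{q} is negative for all odd
$n\geq5$.}

\subsection{Methods and earlier work}

The proof in \cite{O} constructs nullcobordisms from Poincar\'e triads, by a
relative algebraic Thom construction, and checks complementarity by algebraic
glueing. It reaches Seifert forms through the covering isomorphism of a
second paper \cite{ODW}. Two observations replace these steps.

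First, the Poincar\'e duality of two \emph{complementary} nullcobordisms is
automatic (Lemma \ref{lem:split}). So no duality for the slice disc exteriors
is needed, only the fact that a fundamental class dies in each of them. The
same lemma gives the periodicity theorem of \cite{O} without algebraic
surgery (Theorem \ref{thm:period}). Second, after clearing denominators, a
hyperbolic decomposition of a Blanchfield form gives a formula for a stable
hyperbolic decomposition of the Seifert form (Proposition \ref{prop:lift}).

The Mayer--Vietoris decomposition for a doubly slice knot is classical; see
\cite{S,K,L83}. Clearing denominators to compare Blanchfield and Seifert
modules is a technique developed by Ranicki \cite{R03}, following Trotter
and Farber. The binomial identity we use is the usual device for lifting
idempotents; compare the near-projections in \cite[\S2]{R03}. We have not
seen the matrix \eqref{eq:Pi} or the rank $4$ example elsewhere.

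From \cite{O,ODW} we take only definitions. The main theorem relies on two
classical tools, both also used in \cite{O}: Ranicki's symmetric construction
\cite{RII}, and Levine's description of the Blanchfield form of an arbitrary
knot \cite{L77}. They are stated in Subsection \ref{sub:basic}.

\subsection{Organisation}

Section \ref{sec:DL} treats chain complexes, Section \ref{sec:DW} treats
forms and Section \ref{sec:knots} treats knots. Subsections \ref{sub:period},
\ref{sub:example} and \ref{sub:sharp} are not needed for the main theorem.

\section{Double $L$--theory}\label{sec:DL}

\subsection{Structured chain complexes and double-cobordism}

Let $A$ be a ring with involution and $\eps\in A$ a central unit with
$\eps\ol\eps=1$. Chain complexes are projective, and homotopy equivalent to
finite positive complexes of finitely generated projective modules.

We follow Ranicki \cite{RI}. Let $W$ be the standard free
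$\Z[\Z/2]$--resolution of $\Z$, let $\Z/2$ act on $C\otimes_AC$ by the signed
transposition $T=T_\eps$, and put
\[
W^\%C=\Hom_{\Z[\Z/2]}(W,C\otimes_AC),\qquad Q^m(C)=H_m(W^\%C).
\]
A chain map $f\co C\to D$ induces a chain map $f^\%$, whose effect on $Q^m$
depends only on the homotopy class of $f$. An $m$--dimensional
\emph{$\eps$--symmetric complex} is a complex $C$ with an $m$--cycle
$\phi\in W^\%C$. Its homotopy type depends only on $C$ and
$[\phi]\in Q^m(C)$. The leading component of $\phi$ is a chain map
$\phi_0\co C^{m-*}\to C$, and $(f^\%\phi)_0=f\phi_0f^*$. The complex is
\emph{Poincar\'e} if $\phi_0$ is a chain equivalence.

A \emph{nullcobordism} of $(C,\phi)$ is a map $f\co C\to D$ together with a
nullhomology $\delta\phi$ of $f^\%\phi$, such that the map to the mapping cone
\begin{equation}\label{eq:duality}
\begin{pmatrix}\delta\phi_0\\ \pm\phi_0f^*\end{pmatrix}
\co D^{m+1-r}\longrightarrow C(f)_r=D_r\oplus C_{r-1}
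\end{equation}
is a chain equivalence. The complex is \emph{double-nullcobordant} if it has
nullcobordisms $f_\pm\co C\to D_\pm$ for which
$(f_+,f_-)\co C\to D_+\oplus D_-$ is a chain equivalence. Two complexes are
\emph{double-cobordant} if $(C\oplus C',\phi\oplus-\phi')$ is
double-nullcobordant. In the \emph{ultraquadratic} versions of these notions,
$W^\%C$ is replaced by $C\otimes_AC$, and $1+T$ is applied before the duality
maps are formed.

If $M$ is a commutative monoid with submonoid $M_0$, the quotient $M/M_0$
identifies $x$ and $y$ whenever $x+h=y+h'$ for some $h,h'\in M_0$. The
\emph{double $L$--groups} are the monoids of homotopy types of Poincar\'e
complexes modulo the double-nullcobordant ones \cite[\S1.2]{O}. In dimension
$m$ they are written $\widehat{DL}_m(A,\eps)$ in the ultraquadratic case and
$DL^m(A,\eps)$ in the symmetric case. In the latter, $A$ is assumed to
contain a \emph{half-unit}, that is a central $a$ with $a+\ol a=1$. The group
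$DL^{n+1}(\Lambda,P)$ is formed from the $(n+2)$--dimensional
$(+1)$--symmetric Poincar\'e complexes over $\Lambda$ which are
\emph{$P$--acyclic}, meaning that their homology is $P$--torsion. In this
case $D_+$ and $D_-$, being summands of $C$, are also $P$--acyclic.

\begin{remark}
The elements of these groups are also described in \cite{O} as
double-cobordism classes. This must be read as referring to the equivalence
relation \emph{generated} by double-cobordism; see Subsection
\ref{sub:sharp}. The main theorem is proved for either description, since if
$h$ and $x+h$ are double-nullcobordant, then $x$ is double-cobordant to $-h$
and $-h$ is double-cobordant to $0$.
\end{remark}

\subsection{Splittings}

A \emph{splitting} of $(C,\phi)$ is a chain equivalence
$(f_+,f_-)\co C\to D_+\oplus D_-$ such that $f_+^\%[\phi]=0$ and
$f_-^\%[\phi]=0$.

\begin{lemma}\label{lem:split}
A symmetric or ultraquadratic Poincar\'e complex is double-nullcobordant if
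and only if it has a splitting.
\end{lemma}

\begin{proof}
A double-nullcobordism gives a splitting by definition. Conversely, let
$f=(f_+,f_-)$ be a splitting and choose any nullhomologies $\delta_\pm\phi$.
The chain equivalence
\[
f\phi_0f^*=\begin{pmatrix}
f_+\phi_0f_+^*&f_+\phi_0f_-^*\\
f_-\phi_0f_+^*&f_-\phi_0f_-^*
\end{pmatrix}
\]
has nullhomotopic diagonal entries, so its other two entries are chain
equivalences. By the homology sequence of $f_+$, the composite
$C(f_+)\to\Sigma C\to\Sigma D_-$ is a chain equivalence. Composing it with
the map \eqref{eq:duality} for $f_+$ gives $\pm f_-\phi_0f_+^*$. Hence
\eqref{eq:duality} is a chain equivalence for $f_+$, and likewise for $f_-$.
\end{proof}

\subsection{Periodicity}\label{sub:period}

The \emph{skew-suspension} $\ol S$ raises the degrees of a complex by one. It
carries $m$--dimensional $\eps$--structures on $C$ bijectively and naturally
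to $(m+2)$--dimensional $(-\eps)$--structures on $\Sigma C$. The following is
\cite[Theorem 2.21 and Corollary 2.22]{O}.

\begin{theorem}\label{thm:period}
Let $A$ have homological dimension $0$ and let $m\geq0$. Then
$\ol S\co DL^m(A,\eps)\to DL^{m+2}(A,-\eps)$ is an isomorphism, and both
groups vanish for odd $m$. The same holds for $\widehat{DL}$.
\end{theorem}

\begin{proof}
Every complex is equivalent to its homology, so assume that differentials
vanish. Then $Q^m(C)=\bigoplus_{j\geq0}H^j(\Z/2;(C\otimes C)_{m+j})$. If $a$
is a half-unit, the identity of $C\otimes C$ is the norm of $1\otimes a$, so
the terms with $j>0$ vanish. In either theory, therefore, a structure is an
element of $\bigoplus_rC_r\otimes C_{m-r}$. So $(C,\phi)$ is the sum of its
part in degree $m/2$ and a Poincar\'e complex on $C_{<m/2}\oplus C_{>m/2}$.
The two projections of the latter form a splitting, for degree reasons. By
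Lemma \ref{lem:split} this settles odd $m$.

For $m=2k$, the middle part is $\ol S^k\mu(C,\phi)$ for a $0$--dimensional
complex $\mu(C,\phi)$ on $H_k(C)$. Both $\mu$ and $\ol S^k$ preserve sums and
splittings, and $\mu\ol S^k=1$. They therefore induce inverse isomorphisms of
double $L$--groups. This holds for all $k$ and $\eps$, so $\ol S$ is an
isomorphism.
\end{proof}

\section{Double Witt groups}\label{sec:DW}

Put $s=(1-z)^{-1}$ and $t=s\ol s$, where $\ol z=z^{-1}$. Then
\[
\ol s=1-s,\qquad \ol t=t,\qquad z=-\ol s/s,\qquad \Lambda=\Z[s][t^{-1}].
\]
A \emph{linking form} is a $(\pm1)$--hermitian pairing, with values in
$P^{-1}\Lambda/\Lambda$, on a finitely generated $P$--torsion
$\Lambda$--module of homological dimension $1$.

For $\eps=\pm1$, an \emph{$\eps$--symmetric Seifert form} is a bilinear form
$\psi$ on a finitely generated free abelian group $V$ such that
$\theta=\psi+\eps\psi^T$ is unimodular. Define $e\co V\to V$ by
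$\psi(x,y)=\theta(ex,y)$, and write $\dagger$ for adjoints with respect to
$\theta$. Then $e^\dagger=1-e$. We let $s$ act as $e$. A Seifert form is thus
the same as a $\Z[s]$--module $V$, finitely generated and free over $\Z$,
with a unimodular $\eps$--symmetric form $\theta\co V\times V\to\Z$
satisfying $\theta(ax,y)=\theta(x,\ol ay)$ for $a\in\Z[s]$. If $\theta$
vanishes on a $\Z[s]$--submodule, so does $\psi$.

A submodule on which a form vanishes is \emph{isotropic}. A non-singular form
of either kind is \emph{hyperbolic} if it is the direct sum of two isotropic
submodules. The form then identifies each summand with the dual of the other,
so they are complementary lagrangians in the sense of \cite{O}. The
\emph{double Witt groups} $DW^\eps(\Lambda,P)$ and $\widehat{DW}_\eps(\Z)$
are the monoids of non-singular $\eps$--symmetric linking forms and Seifert
forms, respectively, modulo the hyperbolic ones.

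\subsection{The Blanchfield form of a symmetric complex}

For a $(2k+3)$--dimensional $P$--acyclic symmetric complex $(C,\phi)$ over
$\Lambda$, let $B(C)$ be $H^{k+2}(C)$ modulo its $\Z$--torsion. The
\emph{Blanchfield form} on $B(C)$ is given on cocycles by
\[
\lambda(x,y)=p^{-1}\,\ol{\tilde y(\phi_0x)}\in P^{-1}\Lambda/\Lambda,
\qquad\text{where } d^*\tilde y=py,\ p\in P.
\]
Here $\Lambda$ acts on cochains by $(py)(w)=y(w)\ol p$. The construction
respects sums and homotopy equivalences.

\begin{lemma}\label{lem:form}
If $(C,\phi)$ has a splitting, then $B(C)$ is the direct sum of two isotropic
submodules.
\end{lemma}

\begin{proof}
We have $B(C)=f_+^*B(D_+)\oplus f_-^*B(D_-)$. Let $f\co C\to D$ be either of
$f_\pm$, and let $x,y$ be cocycles of $D$ with $d^*\tilde y=py$. As
$f\phi_0f^*$ is nullhomotopic, $f\phi_0f^*x=dw$ for some $w$. So
$\lambda(f^*x,f^*y)$ is represented by
$p^{-1}\ol{\tilde y(dw)}=\pm\ol{y(w)}$, which lies in $\Lambda$.
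\end{proof}

\subsection{From Blanchfield forms to Seifert forms}

The \emph{Blanchfield form} of a Seifert form $V$ is
\begin{equation}\label{eq:cover}
\begin{gathered}
B(V)=V[t^{-1}]=\coker(s-e\co\Lambda\otimes_\Z V\to\Lambda\otimes_\Z V),\\
\lambda(x,y)=\theta\bigl(x,(s-e)^{-1}y\bigr)\in P^{-1}\Lambda/\Lambda.
\end{gathered}
\end{equation}
Here $s$ acts on the factor $\Lambda$, and $\theta$ is extended
sesquilinearly. The inverse exists over $P^{-1}\Lambda$ because
$\det(1-(1-z)e)\in P$. The form is non-singular because $\theta$ is
unimodular. If $q$ is a $\Z[s]$--endomorphism of $V$, then $q^\dagger$
commutes with $e$, and so
\begin{equation}\label{eq:adjoint}
\lambda(qx,y)=\lambda(x,q^\dagger y).
\end{equation}

Let $N$ be a $\Z[s]$--module that is finitely generated and free over $\Z$.
Give $N^*=\Hom_\Z(N,\Z)$ the action $(a\eta)(y)=\eta(\ol ay)$. We obtain a
hyperbolic Seifert form
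\[
H(N)=N\oplus N^*,\qquad
\theta_H\bigl((y,\eta),(y',\eta')\bigr)=\eta(y')+\eps\eta'(y).
\]

\begin{proposition}\label{prop:lift}
If $B(V)$ is hyperbolic, then $V\oplus-H(N)$ is hyperbolic for some
$\Z[s]$--submodule $N\subset V$.
\end{proposition}

\begin{proof}
\emph{Clearing denominators.} Let $\pi$ be the projection of $B(V)$ onto one
isotropic summand along the other. Then
$\lambda(\pi x,y)=\lambda(x,(1-\pi)y)$. As $V$ is finitely presented over
$\Z[s]$, we have $\End_\Lambda(B(V))=\End_{\Z[s]}(V)[t^{-1}]$. Write
$\pi=q/t^m$ with $m\geq1$. By \eqref{eq:adjoint} and non-singularity,
$1-\pi=q^\dagger/t^m$. So the identities
\begin{equation}\label{eq:q}
q+q^\dagger=t^m,\qquad q^2=t^mq
\end{equation}
hold after inverting $t$. Replacing $(q,m)$ by $(t^jq,m+j)$ for large $j$
makes them hold on $V$. They imply $qq^\dagger=q^\dagger q=0$. Hence $N=qV$
is isotropic, and $q$ acts on $N$ as $t^m$.

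\emph{Comparison with $H(N)$.} Define a $\Z[s]$--linear map
\[
f\co V\to H(N);\qquad x\mapsto\bigl(qx,\ \theta(x,-)|_N\bigr).
\]
Its adjoint is $f^\dagger(y,\eta)=y+v_\eta$, where $v_\eta\in V$ is defined
by $\theta(v_\eta,x)=\eta(qx)$. We claim that
\begin{equation}\label{eq:f}
f^\dagger f=t^m,\qquad ff^\dagger=t^m.
\end{equation}
The first identity holds because $f^\dagger fx=qx+q^\dagger x$. For the
second, $fy=(t^my,0)$ when $y\in N$. Also
$\theta(qv_\eta,x)=\eta(qq^\dagger x)=0$ for all $x$, so
$fv_\eta=(0,t^m\eta)$.

\emph{The projection.} Put
\[
\beta=\sum_{j=0}^{m-1}\binom{2m-1}{j}s^{m-1-j}\,\ol s^{\,j},\qquad
\alpha=s^m\beta.
\]
Then $\alpha+\ol\alpha=(s+\ol s)^{2m-1}=1$ and
$\alpha\ol\alpha=t^m\beta\ol\beta$. Consider the $\Z[s]$--endomorphism
\begin{equation}\label{eq:Pi}
\Pi=\begin{pmatrix}\alpha&\ol\beta f^\dagger\\ \beta f&\ol\alpha\end{pmatrix}
\end{equation}
of $V\oplus H(N)$. Using \eqref{eq:f}, and taking the adjoint with respect to
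$\theta\oplus-\theta_H$, we find
\[
\Pi^2=\begin{pmatrix}
\alpha^2+\alpha\ol\alpha&(\alpha+\ol\alpha)\ol\beta f^\dagger\\
(\alpha+\ol\alpha)\beta f&\alpha\ol\alpha+\ol\alpha^2
\end{pmatrix}=\Pi,
\qquad
\Pi^\dagger=\begin{pmatrix}
\ol\alpha&-\ol\beta f^\dagger\\ -\beta f&\alpha
\end{pmatrix}=1-\Pi.
\]
So $\im\Pi$ and $\im\Pi^\dagger$ are complementary submodules. They are
isotropic because $\Pi^\dagger\Pi=\Pi\Pi^\dagger=0$.
\end{proof}

\subsection{A stably hyperbolic form that is not hyperbolic}
\label{sub:example}

\begin{proposition}\label{prop:example}
For $\eps=\pm1$ there are $\eps$--symmetric Seifert forms $U$ and $V$, of
ranks $2$ and $4$, such that $U$ and $V\oplus U$ are hyperbolic but neither
$B(V)$ nor $V$ is.
\end{proposition}

\begin{proof}
Let $N$ have basis $x,y,y'$, with dual basis $\xi,\eta,\eta'$, and set
\[
sx=2x,\qquad sy=9y+x,\qquad sy'=-8y'+x.
\]
Then $s\eta=-8\eta$ and $s\eta'=9\eta'$. The elements
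\[
u=(x+7y,\ \eta'),\qquad v=(2x-20y',\ 3\eps\eta)
\]
of $H(N)$ satisfy
\[
su=9u,\quad sv=-8v,\quad \theta_H(u,u)=\theta_H(v,v)=0,\quad
\theta_H(u,v)=-20+21=1.
\]
So $U=\Z u\oplus\Z v$ is a hyperbolic Seifert form, and $H(N)=V\oplus U$ with
$V=U^\perp$. The eigenvalues of $s$ on $V$ are $2,-1,9,-8$. Those of $t$ are
$-2$ and $-72$. Hence $V\subset B(V)\subset\Q\otimes V$, and
$B(V)/\ell=V/\ell$ for $\ell=5,7$.

Suppose $B(V)=L_+\oplus L_-$ with $L_\pm$ isotropic. The four eigenvalues are
partitioned between $\Q\otimes L_+$ and $\Q\otimes L_-$. If $a\in\Z[s]$
annihilates one summand then, by non-singularity, $\ol a$ annihilates the
other. So $c\mapsto1-c$ interchanges the two parts, and the partition is
\[
\{2,9\}\cup\{-1,-8\}\qquad\text{or}\qquad\{2,-8\}\cup\{-1,9\}.
\]
Take $\ell=5$ in the first case and $\ell=7$ in the second. Each of $L_\pm$
is annihilated by a polynomial $(s-c)(s-c')$ with $c\not\equiv c'\pmod\ell$.
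So $s$ is diagonalisable on $V/\ell$. It is diagonal on $U/\ell$, and hence
diagonalisable on $H(N)/\ell$ and on its submodule $N/\ell$. But $x,y'$ span
a non-trivial Jordan block modulo $5$, and $x,y$ span one modulo $7$. This
contradiction shows that $B(V)$ is not hyperbolic. By \eqref{eq:cover},
neither is $V$.
\end{proof}

\section{The invariants of a stably doubly slice knot}\label{sec:knots}

\subsection{The Blanchfield complex and the forms of a knot}\label{sub:basic}

All spaces below carry the infinite cyclic cover given by linking number,
with generating deck transformation $z$. For a pair $(Z,A)$ write
\[
C(Z,A)=\Lambda\otimes_{\Z[z,z^{-1}]}C_*(\ol Z,\ol A),
\]
using singular chains. Call $A$ \emph{acyclic} if $C(A)$ is acyclic. In that
case $C(Z)\to C(Z,A)$ is a chain equivalence.

\emph{A product $A'\times S^1$ whose circle factor is a meridian is acyclic.}
Indeed, rotation of the circle lifts to a homotopy from the identity to $z$.
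So $1-z$ annihilates the homology of the cover, and $\Lambda$ is the
localisation inverting $1-z$.

Ranicki's \emph{symmetric construction} \cite[\S\S1--2]{RII}, which is
induced by a chain approximation to the diagonal, gives homomorphisms
\[
\varphi\co H_m(Z,A;\Z)\to Q^m(C(Z,A)),
\]
natural for maps of pairs compatible with the covers. Let $X_K$ be the
exterior of an $n$--knot $K$. Over $\Lambda$, the \emph{Blanchfield complex}
of $K$ is
\[
(C_K,\phi_K)=\bigl(C(X_K,\partial X_K),\ \varphi[X_K]\bigr).
\]
In \cite[Definition 4.3]{O} one takes the kernel of the degree one map to
$(D^{n+1}\times S^1,S^n\times S^1)$, which splits off the chain complex of
that pair. This summand is contractible over $\Lambda$, so the definitions
agree. The complex is Poincar\'e by Lefschetz duality, since $\partial X_K$
is acyclic.

We use the following facts from Levine \cite{L77}, which hold for every knot.
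In (L2) and (L3), $n=2k+1$ and $\eps=(-1)^{k+1}$.
\begin{enumerate}
\item[(L1)] The complex $C_K$ is $P$--acyclic.
\item[(L2)] The Blanchfield form $B(C_K)$ of $K$ is a non-singular
$(-\eps)$--symmetric linking form.
\item[(L3)] Let $V$ be the Seifert form of any Seifert surface for $K$,
defined on its middle homology modulo torsion, and let $\Psi$ be its matrix.
Then the Blanchfield form of $K$ is isometric to
\[
(v,w)\mapsto(1-z)\,\ol v^{\,T}(\Psi+\eps z\Psi^T)^{-1}w
\quad\text{on}\quad\coker(\Psi+\eps z\Psi^T).
\]
\end{enumerate}
For (L3) see \cite[\S14]{L77}, and also \cite{FP} when $n=1$. Conventions may
alter this formula by a sign, by conjugation or by
$z\leftrightarrow z^{-1}$, none of which affects hyperbolicity. With
$\Theta=\Psi+\eps\Psi^T$ we have $\Psi+\eps z\Psi^T=(1-z)\Theta(s-e)$. So the
substitution $v=\Theta x$, $w=\Theta y$ identifies the form in (L3) with
$B(V)$, up to the sign $\eps$.

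\subsection{Doubly slice knots and connected sums}

\begin{proposition}\label{prop:ds}
If $K$ is doubly slice, then $(C_K,\phi_K)$ has a splitting.
\end{proposition}

\begin{proof}
The equator cuts the unknotted $(n+1)$--sphere into discs $\Delta_\pm$, and
cuts its exterior $E$ into two pieces, $E=Y_+\cup_{X_K}Y_-$. We have
$\partial Y_\pm=X_K\cup A_\pm$ with $A_\pm=\Delta_\pm\times S^1$. Let
\[
f_\pm\co C(X_K,\partial X_K)\to C(Y_\pm,A_\pm)
\]
be induced by inclusion. Since $E\cong D^{n+2}\times S^1$ is acyclic, the
Mayer--Vietoris sequence shows that $C(X_K)\to C(Y_+)\oplus C(Y_-)$ is a
chain equivalence. So is $(f_+,f_-)$, because $\partial X_K$ and $A_\pm$ are
acyclic. Modulo $A_\pm$, the manifold $X_K$ is the boundary of $Y_\pm$. Thus
$[X_K]$ maps to $0$ in $H_{n+2}(Y_\pm,A_\pm;\Z)$, and $f_\pm^\%[\phi_K]=0$ by
naturality of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:sum}
For any $n$--knots $K$ and $J$,
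$(C_{K\#J},\phi_{K\#J})\simeq(C_K,\phi_K)\oplus(C_J,\phi_J)$.
\end{lemma}

\begin{proof}
The exterior $X$ of $K\#J$ is the union of $X_K$ and $X_J$ along a meridional
$D^n\times S^1$ in their boundaries. The space
$A=\partial X_K\cup\partial X_J$ is acyclic by Mayer--Vietoris. Consider the
maps
\[
(X,\partial X)\longrightarrow(X,A)\longleftarrow
(X_K,\partial X_K)\sqcup(X_J,\partial X_J).
\]
Both induce chain equivalences, the first because $\partial X$ and $A$ are
acyclic, and the second by excision. The classes $[X]$ and $[X_K]+[X_J]$ have
the same image in $H_{n+2}(X,A;\Z)$. Now apply naturality of $\varphi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $K$ be a stably doubly slice $n$--knot. Then
$(C_K,\phi_K)$ represents $0$ in $DL^{n+1}(\Lambda,P)$. When $n=2k+1$, the
Blanchfield form of $K$ represents $0$ in $DW^{(-1)^k}(\Lambda,P)$, and each
Seifert form of $K$ represents $0$ in $\widehat{DW}_{(-1)^{k+1}}(\Z)$.
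\end{theorem}

\begin{proof}
Let $J$ and $K\#J$ be doubly slice. By Proposition \ref{prop:ds} and Lemma
\ref{lem:sum}, both $(C_J,\phi_J)$ and $(C_K,\phi_K)\oplus(C_J,\phi_J)$ have
splittings. By Lemma \ref{lem:split} they are double-nullcobordant, which
proves the first claim.

Let $n=2k+1$. By Lemma \ref{lem:form} and (L2), both $B(C_J)$ and
$B(C_K)\oplus B(C_J)$ are hyperbolic. This proves the second claim.

Let $V$ and $V'$ be any Seifert forms of $K$ and $J$. By (L3), $B(V')$ and
$B(V\oplus V')$ are hyperbolic. By Proposition \ref{prop:lift}, $V'$ and
$V\oplus V'$ represent $0$ in the double Witt group, and therefore so
does $V$.
\end{proof}

\subsection{Stabilisation is necessary}\label{sub:sharp}

\begin{corollary}\label{cor:example}
For each odd $n\geq5$ there is a stably doubly slice $n$--knot $K$ whose
Blanchfield form is not hyperbolic. Its Blanchfield complex is not
double-nullcobordant, and $K$ is not doubly slice.
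\end{corollary}

\begin{proof}
Write $n=2k+1$, so $k\geq2$. Every $(-1)^{k+1}$--symmetric Seifert form is
realised by a $k$--connected Seifert surface of an $n$--knot (Kervaire
\cite[Th\'eor\`eme II.3]{Ke}; see also \cite[Theorem 2]{L70}). If the form is
hyperbolic, such a knot is doubly slice (Sumners \cite[Theorem 3.1]{S}).

Realise the forms $V$ and $U$ of Proposition \ref{prop:example} in this way,
by knots $K$ and $J$. The boundary connected sum of the two surfaces realises
$V\oplus U$, so $J$ and $K\#J$ are doubly slice. By (L3) the Blanchfield form
of $K$ is not hyperbolic. So $(C_K,\phi_K)$ has no splitting, by Lemma
\ref{lem:form}. The remaining claims follow from Lemma \ref{lem:split} and
Proposition \ref{prop:ds}.
\end{proof}

We close by relating this example to the literature.

\begin{remark}\
\begin{enumerate}
\item In the example, $(C_K,\phi_K)$ is double-cobordant to $(C_J,-\phi_J)$,
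which is double-cobordant to $0$. So double-cobordism is not transitive,
contrary to \cite[Proposition 2.17]{O}. The gap is in the last diagram of the
proof of \cite[Proposition 2.14]{O}. In the notation used there, the glueing
sends the two copies of $C'$ to $D_+\oplus D'_+$ and $D_-\oplus D'_-$. The
map $g$ which makes the diagram commute sends them instead to
$D_+\oplus D_-$ and $D'_+\oplus D'_-$. These two maps need not have
equivalent cones.

\item Corollaries 3.14 and 3.20 and Theorem 4.16 of \cite{O} rest on that
transitivity, and the example contradicts them as stated. Versions of the
last two are attributed in \cite{O} to Bayer-Fluckiger and Stoltzfus
\cite{BS}. We have not been able to consult \cite{BS}, and make no claim
about the statements or hypotheses there.

\item Corollary \ref{cor:example} does not address Question \ref{q} for
$n=1$, for $n=3$ or for even $n$.
\end{enumerate}
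\end{remark}

\end{document}
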